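\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,parskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\term}{\mathcal{L}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Efficient Algorithms for Classifying\\ the Running Time of Linear Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear loop applies an affine map to real or rational variables for as long as a conjunction of linear inequalities holds. Termination of such loops has been known to be decidable for twenty years. Much less is known about their worst-case running time on inputs of magnitude $n$: constant running time was recently shown to be decidable, provided that all eigenvalues of the update are real. We classify the running time of every linear loop. It is bounded, or $(\kappa+o(1))\ln n$, or a tower of $k\ge0$ exponentials with $n^{\kappa+o(1)}$ on top, or infinite; here $\kappa>0$ is a constant. The case that applies and the height $k$ are computable in polynomial time, with no restriction on the dimension or the spectrum. In particular, constant, logarithmic, polynomial and finite running time are all decidable in polynomial time. The height is at most the number of distinct real eigenvalues greater than one, and this bound is attained. The same classification holds for the time that an affine differential equation needs to leave a polyhedron. Finally, we show that deciding \emph{linear} running time would decide an instance of the four exponentials problem. Our method resembles the hyperplane-separation analysis of vector addition systems with states.
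\end{abstract}

\section{Introduction}
\label{sec-intro}

\noindent{\em Quantitative termination.}
A termination proof says that a program stops, but not when. Resource analysis asks for a bound on the number of steps in terms of the magnitude of the input. Most methods for this task are sound but incomplete: when they fail to find a polynomial bound, one may still exist. It is therefore natural to look for models in which the growth of the running time can be determined by an algorithm.

\smallskip\noindent{\em Linear loops.}
One of the most basic models is the \emph{linear loop}, whose body is an affine assignment and whose condition is a conjunction of linear inequalities. We consider variables that range over the reals or the rationals. Geometrically, the running time is the time that an orbit of an affine map spends in a polyhedron. We write $\term(n)$ for the supremum of this time over all initial states of magnitude at most $n$.

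\smallskip\noindent{\em Previous results for linear loops.}
Termination is decidable over the reals~\cite{Tiw04}, the rationals~\cite{Bra06} and the integers~\cite{HOW19}. The quantitative results are more limited.
\begin{itemize}
\item Frohn, Giesl, Giesl and Lommen~\cite{FGGL26} recently showed that it is decidable whether $\term$ is bounded by a constant, provided that the update has only real eigenvalues.
\item A multiphase-linear ranking function implies $\term(n)\in O(n)$~\cite{BG17}. This is a sufficient condition.
\item Terminating triangular loops over the \emph{integers} have computable polynomial bounds~\cite{HFG20}.
\item For \emph{compact} polytopes there are uniform bounds on the escape time~\cite{DLOW20}.
\end{itemize}

\smallskip\noindent{\em Limitations of the previous approaches.}
To our knowledge, the following question has remained open: which growth rates can $\term$ have, and can one decide whether it is polynomial? Consider the loop
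\begin{equation}\label{eq-intro}
 \textbf{while } x\ge0\ \wedge\ y\ge0\ \wedge\ u+y\ge0\ \textbf{ do } (x,y,u):=(2x-2y,\ 2y,\ u-1).
\end{equation}
It terminates on every input. Yet from $x=u=n$ and $y=2^{-n}$ it runs for at least $n2^n$ steps. A tiny, rapidly growing quantity takes over just when the counter $u$ runs out. None of the results above accounts for this effect.

\smallskip\noindent{\em Hyperplane separation.}
Br\'azdil, Chatterjee, Ku\v{c}era, Novotn\'y and Velan~\cite{BCKNV17} obtained tight bounds for a class of vector addition systems with states (VASS) from a geometric alternative. Either a hyperplane with a positive normal separates the effects of cycles from the non-negative orthant, which gives an upper bound, or some combination of effects is non-negative and can be repeated. They recurse on the neutral part of the system, and obtain matching lower bounds by letting one repeated behaviour compensate for another. They mention affine programs as a possible target but do not study them. We apply a similar alternative to the values of the guards, one eigenvalue at a time.

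\smallskip\noindent{\em Our contributions.}
Let $\exp_k$ denote the $k$-fold exponential.
\begin{enumerate}
\item We decide in polynomial time whether $\term$ is bounded, for arbitrary eigenvalues (Theorem~\ref{thm-constant}).
\item We show that every linear loop belongs to exactly one of the following categories, where $\kappa>0$ is a real constant:
\begin{itemize}
\item[(A)] {\em Constant:} $\term$ is bounded.
\item[(B)] {\em Logarithmic:} $\term(n)=(\kappa+o(1))\ln n$.
\item[(C)] {\em Height $k$:} $\term(n)=\exp_k(n^{\kappa+o(1)})$ for some $k\in\N$.
\item[(D)] {\em Infinite:} $\term(n)=\infty$ for all large $n$.
\end{itemize}
The category and $k$ are computable in polynomial time (Theorem~\ref{thm-main}). Height $0$ is the polynomial case. The height is at most the number of distinct real eigenvalues greater than one, and this is optimal (Example~\ref{ex-tower}).
\item Our algorithm does not compute $\kappa$. We show that $\kappa$ can be transcendental, and that deciding $\term(n)\in O(n)$ is at least as hard as comparing two products of logarithms of rationals (Theorem~\ref{thm-exponent}).
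\item The classification and the algorithm carry over to continuous time (Theorem~\ref{thm-flow}).
\end{enumerate}
The main \emph{technical contribution} is Lemma~\ref{lem-good}. It handles a space of polynomials in which some entries must stay non-negative until a deadline and others forever. Each entry can either be kept positive at a cost polynomial in the deadline, or is forced to vanish, and linear programming tells which.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Basic Notation}

For a vector, $\norm{\cdot}$ is the maximum norm. For a polynomial or a family of polynomials, it is the largest absolute value of a coefficient. We put $\exp_0(x)=x$ and $\exp_{k+1}(x)=\exp(\exp_k(x))$. For large $T$ we put
\[
 T_0=T,\qquad T_{\ell+1}=\ln T_\ell .
\]
Constants, including those hidden in $O(\cdot)$, may depend on the loop and on the index $\ell$, but on nothing else. We use four known facts.
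\begin{itemize}
\item[(F1)] A linear subspace of $\R^I$ contains no non-zero non-negative vector iff it is orthogonal to a vector whose entries are all positive~\cite{Sti15}.
\item[(F2)] If a real polynomial $f$ of degree $r$ is positive on $[0,\infty)$, then for every large $N$ all $N+r+1$ coefficients of $(1+s)^Nf(s)$ are positive~\cite{Pol28}.
\item[(F3)] A function $(a,\infty)\to\R$ that is first-order definable with real parameters in $(\R,+,\cdot,<,\exp)$ has a limit in $\R\cup\{\pm\infty\}$ at infinity~\cite{Wil96,vdD98}.
\item[(F4)] For real algebraic $\lambda$, feasibility of a linear program with coefficients in $\Q(\lambda)$ is decidable in time polynomial in its encoding size and in the degree of $\lambda$~\cite{Bel01}.
\end{itemize}

\subsection{Syntax and Semantics of Linear Loops}

\begin{definition}
A \emph{linear loop} in dimension $d$ is a program
\[
 \textbf{while } \textstyle\bigwedge_{j=1}^m\ (a_j\cdot x+c_j\ \rhd_j\ 0)\ \textbf{ do } x:=Ax+b,
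\]
where all coefficients are rational and each $\rhd_j$ is $\ge$ or $>$. The inequalities are the \emph{guards}. A state $x\in\R^d$ \emph{survives $T$ steps} if all guards hold in the first $T$ states of its orbit, starting with $x$ itself.
\end{definition}

We add a coordinate $z$, equal to $1$ in every state, and put
\[
 D=d+1,\qquad M=\begin{pmatrix}A&b\\0&1\end{pmatrix},\qquad g_j=(a_j,c_j),\qquad g_0=(0,\dots,0,1).
\]
The row $g_0$ stands for the strict guard $z>0$. The set of all guards is $J=\{0,\dots,m\}$.

\subsection{Termination Complexity of Linear Loops}

\begin{definition}
For $n\in\N$, let $\term(n)$ be the supremum of all $T\in\N$ such that some $x$ with $\norm{x}\le n$ survives $T$ steps. Let $S(T)$ be the infimum of $\norm{(x,1)}$ over all $x$ that survive $T$ steps.
\end{definition}

For fixed $n$ and $T$, these conditions form a finite system of linear inequalities with rational coefficients. Hence $\term$ is the same over $\Q$ and over $\R$. For $n\ge1$, the inequality $S(T)<n$ implies $\term(n)\ge T$, and $S(T)>n$ implies $\term(n)<T$. So it suffices to estimate $S$.

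The positive real eigenvalues of $M$ are called \emph{rates}. They form a set $\Lambda$ that contains~$1$. Let $V_\lambda\subseteq\R^D$ be the generalized eigenspace of a rate $\lambda$, and let $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$. On $V_\lambda$ we have $M=\lambda\exp(N_\lambda)$ for the nilpotent map
\[
 N_\lambda=\sum_{i=1}^{D-1}\frac{(-1)^{i+1}}{i}\,(M/\lambda-1)^i .
\]
Putting $M^t=\lambda^t\exp(tN_\lambda)$ on $V_\lambda$ defines $M^t$ on $V$ for every real $t$. Let
\[
 \cQ_\lambda=\bigl\{\,(g_j\exp(tN_\lambda)\,v)_{j\in J}\ \bigm|\ v\in V_\lambda\,\bigr\}.
\]
This is a linear space of tuples of polynomials in $t$ of degree less than $D$. It is closed under differentiation, and hence under the shifts $q(t)\mapsto q(t_0+t)$.

\begin{definition}
A \emph{profile} is a family $q=(q^\lambda)_{\lambda\in\Lambda}$ with $q^\lambda\in\cQ_\lambda$. Its \emph{slack} in guard $j$ is
\[
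 w_j^q(t)=\sum_{\lambda\in\Lambda}\lambda^t q^\lambda_j(t).
\]
The profile is \emph{$T$-valid} if $w^q_j\ge0$ on the real interval $[0,T]$ for all $j$. It is \emph{strictly} $T$-valid if, in addition, $w^q_j>0$ on $[0,T]$ for all strict guards $j$.
\end{definition}

Every $v\in V$ has a profile $q$ with $w_j^q(t)=g_jM^tv$. This defines a linear map from $V$ onto the space of profiles. We regard an element of $\cQ_\lambda$ as a profile whose other components are zero. Since $g_0M=g_0$, we have $q_0^\lambda=0$ for $\lambda\ne1$, and $q^1_0$ is a constant, which we denote by $z(q)$. Put
\[
 \zeta(T)=\max\{z(q)\mid q\text{ is $T$-valid and }\norm{q}\le1\}.
\]
The next lemma removes all other eigenvalues, as well as the discreteness of time. It is proved in Section~\ref{sec-proof-transfer}.

\begin{lemma}\label{lem-transfer}
The function $\term$ is unbounded iff there is a strictly $T$-valid profile for every $T$. In that case there are constants $K\in\N$ and $C>0$ such that, for all $T\in\N$,
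\[
 S(T)\le C/\zeta(T)\qquad\text{and}\qquad 1/\zeta(T)\le C\cdot S(T+K).
\]
\end{lemma}

\section{Constant Termination Time}
\label{sec-constant}

We first introduce the objects that take the place of the cycle effects of a VASS.

\begin{definition}
Let $\cQ$ be a finite-dimensional space of tuples of polynomials, indexed by a finite set $I$, and let $R\subseteq I$. If all entries of $q\in\cQ$ with index in $R$ are constant, then $(q_i)_{i\in R}\in\R^R$ is an \emph{$R$-increment} of $\cQ$. A \emph{positive normal} of $\cQ$ on $R$ is a vector in $\R^R$ with positive entries that is orthogonal to all $R$-increments.
\end{definition}

The $R$-increments form a subspace. By (F1), either there is a positive normal on $R$, or there is a non-zero non-negative $R$-increment. A normal gives the following upper bound.

\begin{lemma}\label{lem-normal}
Consider finitely many such spaces, each closed under differentiation and labelled by its own number $\lambda>0$. Suppose that each has a positive normal on $R$. Then there is $K\ge1$ with the following property. If $\varepsilon\ge0$ and tuples $q^\lambda$, one from each space, satisfy
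\[
 \textstyle\sum_\lambda\lambda^tq^\lambda_i(t)\ge-\varepsilon\qquad\text{for all } i\in R,\ t\in[0,K],
\]
then $\norm{q_i^\lambda}\le K\varepsilon$ for all $\lambda$ and all $i\in R$.
\end{lemma}
\begin{proof}
Discard all entries outside $R$. Let $q=(q^\lambda)_\lambda$ be non-zero. Take the largest $\lambda$ with $q^\lambda\ne0$, and the largest degree $k$ that occurs in $q^\lambda$. The $k$-th derivative of $q^\lambda$ is a non-zero increment. It is orthogonal to a positive vector, so it has a negative entry, say with index $i$. Then $\sum_\lambda\lambda^tq_i^\lambda(t)<0$ for large $t$.

For $K=1,2,\dots$, let $U_K$ be the set of all $q$ for which one of these sums is less than $-1/K$ somewhere on $[0,K]$. The sets $U_K$ are open and increasing, and they cover the unit sphere. By compactness, one of them contains the sphere. The claim follows by scaling.
\end{proof}

Given a finite family of spaces, the \emph{elimination procedure} starts with $R_0=I$. Suppose that one of the spaces contains a tuple $q^{[l]}$ whose restriction to $R_{l-1}$ is a non-zero non-negative increment. Then $R_l$ consists of the indices in $R_{l-1}$ where this increment is zero, that is, of its \emph{neutral} indices. The procedure stops when no such tuple exists. The last set $R=R_r$ is the \emph{residue}. Three properties are immediate.
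\begin{itemize}
\item If $i\in R_{l-1}\setminus R_l$, then $q^{[1]}_i=\dots=q^{[l-1]}_i=0$ and $q^{[l]}_i$ is a positive constant.
\item All $q^{[l]}$ vanish on $R$.
\item Every space of the family has a positive normal on $R$.
\end{itemize}

We always take an increment of maximal support in the first space that has a suitable one. Its support is found by asking, for each $i\in R_{l-1}$, whether some non-negative increment has $i$-th entry at least $1$. For $\cQ_\lambda$ this is a linear program over $\Q(\lambda)$ in the variables $v\in\R^D$, subject to $(M-\lambda)^Dv=0$. Its size is polynomial, because only the set $R_{l-1}$ is carried over from earlier steps. The rates can be computed and sorted in polynomial time. By (F4), the same holds for the residue.

\begin{theorem}\label{thm-constant}
Let $R$ be the residue of the family $(\cQ_\lambda)_{\lambda\in\Lambda}$.
\begin{itemize}
\item[(a)] If $R$ contains a strict guard, then $\term$ is bounded.
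\item[(b)] Otherwise, $\term$ is unbounded and $\zeta(T)\ge\exp(-O(T))$ for $T\ge1$.
\end{itemize}
In particular, boundedness of $\term$ is decidable in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-normal} with $\varepsilon=0$, every $K$-valid profile has zero slack in all guards of $R$. So (a) follows from Lemma~\ref{lem-transfer}.

For (b), take $q=\sum_{l=1}^r\varepsilon^lq^{[l]}$ with $\varepsilon=\exp(-CT)$ and $C$ large. If $j\in R$, then $w^q_j=0$. If $j\in R_{l-1}\setminus R_l$, then the $l$-th summand contributes $\varepsilon^la\lambda^t$ to $w_j^q(t)$, for a constant $a>0$ and a rate $\lambda$. The earlier summands contribute nothing. On $[0,T]$, the later ones contribute at most $\varepsilon^{l+1}\exp(O(T))$ in absolute value, which is less than half of the $l$-th contribution. Hence $q$ is strictly $T$-valid. Moreover, $\norm{q}=O(1)$, and $z(q)\ge\exp(-O(T))$ because $0\notin R$.
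\end{proof}

\begin{example}
Consider the guard $x\ge1$ and the rotation $(x,y):=\frac15(3x-4y,\,4x+3y)$. The only rate is $1$, and $\cQ_1$ consists of the constant tuples $(z,-z)$. The vector $(1,1)$ is a positive normal. Hence $R=J$ and $\term$ is bounded.
\end{example}

\section{Polynomial Termination Time and Beyond}
\label{sec-poly}

Suppose that a guard receives a positive contribution $\eta\mu^t$. This outweighs any bounded component of a rate $\lambda<\mu$ from time $O(\ln(1/\eta))$ on. So the slower component has to keep the guard non-negative only until this \emph{deadline}. If meeting a deadline $h$ costs a factor polynomial in $h$, then the next deadline is of order $\ln h$. This is the source of the towers. We first study a single rate.

\subsection{One Rate and Two Deadlines}

Let $\cQ=\cQ_\lambda$ and $Z\subseteq Y\subseteq J$. The guards in $Y$ must be respected until a deadline, and those in $Z$ forever. The remaining guards are ignored.

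We compute a set $\Good(\cQ,Y,Z)\subseteq Y$ in rounds. The computation keeps a degree bound $d_j\ge-1$ for every $j\in Z$, initially $D-1$. The bound $-1$ means that the polynomial is zero. One round proceeds as follows.
\begin{enumerate}
\item Let $W=\{q\in\cQ\mid\deg q_j\le d_j\text{ for all }j\in Z\}$.
\item For each $j\in Z$ with $d_j\ge0$, introduce a \emph{starred} index $j^*$. For $q\in W$, let $q_{j^*}$ be the coefficient of $t^{d_j}$ in $q_j$, viewed as a constant polynomial. Let $I$ consist of $Y$ and the starred indices.
\item Compute the residue $R$ of the single space $\{(q_i)_{i\in I}\mid q\in W\}$. Note that this space is closed under differentiation.
\item If $R$ contains a starred index, take the first one, $j^*$, decrease $d_j$ by one, and start a new round. Otherwise return $Y\setminus R$.
\end{enumerate}
There are at most $D|J|+1$ rounds. Each consists of polynomially many linear programs over $\Q(\lambda)$ of polynomial size. The following lemma is proved in Section~\ref{sec-proof-good}.

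\begin{lemma}\label{lem-good}
Let $G=\Good(\cQ,Y,Z)$. There are constants $c,C,K>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $h\ge2$ there is $p\in\cQ$ with $\norm{p}\le1$ such that
\begin{itemize}
\item $p_j=0$ for $j\in Y\setminus G$;
\item $p_j\ge h^{-C}$ on $[0,h]$ for $j\in G$;
\item $p_j\ge h^{-C}$ on $[0,\infty)$ for $j\in G\cap Z$.
\end{itemize}
\item[(b)] Let $0<\varepsilon\le1$, and let $p\in\cQ$ with $\norm{p}\le1$. Suppose that $p_j\ge-\varepsilon$ on $[0,K]$ for all $j\in Y$, and on $[0,1/\varepsilon]$ for all $j\in Z$. Then $\norm{p_j}\le C\varepsilon^c$ for all $j\in Y\setminus G$.
\end{itemize}
\end{lemma}

\begin{example}
Consider the pairs $(f,-f')$, with $Y=\{1,2\}$ and $Z=\{1\}$. If $f$ ranges over the polynomials of degree at most one, then only the first index is good. Indeed, a decreasing $f$ eventually becomes negative. If degree two is allowed, then $f=1$, $f=-t$ and $f=t^2$ eliminate $1$, $2$ and $1^*$ in turn, so both indices are good. Up to scaling, $f=1+(1-t/(2h))^2$ is a witness for (a). No pair is positive in both entries for all $t\geq 0$.
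\end{example}

\subsection{The Classification}

Let $\lambda_0>\lambda_1>\dots>\lambda_e=1$ be the rates that are at least $1$. Thus $e$ is the number of distinct real eigenvalues of $A$ that are greater than one. For every \emph{level} $\ell\ge0$ and for $i=0,\dots,e$, define
\begin{align*}
 Y_{\ell,i}&=J\setminus F_{\ell,i}, &
 Z_{\ell,i}&=Y_{\ell,i}\setminus F_{\ell-1,i},\\
 G_{\ell,i}&=\Good(\cQ_{\lambda_i},Y_{\ell,i},Z_{\ell,i}), &
 F_{\ell,i+1}&=F_{\ell,i}\cup G_{\ell,i}.
\end{align*}
The recursion starts from $F_{\ell,0}=\emptyset$ for $\ell\ge0$, and $F_{-1,i}=J$ for all $i$. Intuitively, $F_{\ell,i}$ contains the guards that rates above $\lambda_i$ can keep positive at a cost polynomial in $T_\ell$. The next theorem is the key result of this section.

\begin{theorem}\label{thm-levels}
For every $\ell\ge0$ there are $c,C>0$ such that the following holds for all large $T$.
\begin{itemize}
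\item[(a)] Some $T$-valid profile $q$ with $\norm{q}\le1$ satisfies $w_j^q(t)\ge T_\ell^{-C}\lambda_i^t$ for all $i\le e$, $j\in G_{\ell,i}$ and $t\in[0,T]$.
\item[(b)] Every $T$-valid profile $q$ with $\norm{q}\le1$ satisfies $\norm{q_j^{\lambda_i}}\le\exp(-cT_\ell)$ for all $i\le e$ and $j\notin F_{\ell,i+1}$.
\item[(c)] If $Y_{\ell,i}=Z_{\ell,i}$ for all $i\le e$, and $0\in G_{\ell,e}$, then $\zeta(T)\ge c$.
\end{itemize}
\end{theorem}
\begin{proof}[Proof sketch]
We use induction on $\ell$ and, within a level, on $i$. For (a), we add a small multiple of the tuple from Lemma~\ref{lem-good}(a), with a deadline of order $T_\ell$. Faster rates of the same level compensate for it outside $Y_{\ell,i}$. After the deadline, faster rates of the previous level compensate for it on $Y_{\ell,i}\setminus Z_{\ell,i}$. For (b), we look at a time of order $T_\ell$. The slower rates have died out by then, and the faster ones have not yet become visible on $Y_{\ell,i}$. So Lemma~\ref{lem-good}(b) applies. The full proof is in Section~\ref{sec-proof-levels}.
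\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Every linear loop belongs to exactly one of the categories (A)--(D) of Section~\ref{sec-intro}. In category (C) we have $k\le e$. The category and $k$ are computable in time polynomial in the size of the loop.
\end{theorem}
\begin{proof}
The categories are clearly disjoint, and Theorem~\ref{thm-constant} decides (A). Assume that $\term$ is unbounded, and compute the sets $G_{\ell,i}$ for $\ell\le e+1$. This takes polynomial time.

We claim that $F_{\ell,i}$ is the same for all $\ell\ge i$. This is clear for $i=0$. If it holds for $i$, then $Y_{\ell,i}=Z_{\ell,i}$ for $\ell\ge i+1$, and this set does not depend on $\ell$. The same is then true of $G_{\ell,i}$ and $F_{\ell,i+1}$, which proves the claim. In particular, $Y_{e+1,i}=Z_{e+1,i}$ for all $i\le e$.

Suppose that $0\in G_{\ell,e}$ for all $\ell\le e+1$. By Theorem~\ref{thm-levels}(c), $\zeta$ is bounded away from zero. By Lemma~\ref{lem-transfer}, $S$ is bounded, so (D) holds.

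Otherwise, let $\ell\le e+1$ be least with $0\notin G_{\ell,e}$. Guard $0$ is never good for a rate other than $1$, since its entry is zero there. So $0\notin F_{\ell,e+1}$, and Theorem~\ref{thm-levels}(b) gives $\zeta(T)\le\exp(-cT_\ell)$ for large $T$.

If $\ell=0$, then Theorem~\ref{thm-constant}(b) shows that $\ln(1/\zeta(T))/T$ eventually lies between two positive constants. The function $\zeta$ is definable in $(\R,+,\cdot,<,\exp)$, because validity refers to real times. By (F3), the ratio has a positive finite limit, which we call $1/\kappa$. Lemma~\ref{lem-transfer} gives $\ln S(T)=(1/\kappa+o(1))T$, and (B) follows.

If $\ell\ge1$, put $k=\ell-1\le e$. The upper bound reads $\zeta(T)\le T_k^{-c}$. Since $0\in G_{k,e}$, Theorem~\ref{thm-levels}(a) gives $\zeta(T)\ge T_k^{-C}$. By (F3), $\ln(1/\zeta(T))/\ln T_k$ has a positive finite limit $1/\kappa$. Hence $S(T)=T_k^{1/\kappa+o(1)}$, and (C) holds with height $k$.
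\end{proof}

\begin{example}
Consider loop~\eqref{eq-intro}, and name its guards $x$, $y$, $u$ and $0$. At rates $2$ and $1$ the tuples have the forms $(\alpha-\beta t,\beta,\beta,0)$ and $(0,0,\gamma-zt,z)$. The algorithm finds the following sets.
\[
\begin{array}{c|ccc}
 & \ell=0&\ell=1&\ell=2\\\hline
 G_{\ell,0}&\{x,y,u\}&\{x\}&\{x\}\\
 G_{\ell,1}&\{0\}&\{u,0\}&\{u\}
\end{array}
\]
Guard $0$ is lost at level $2$, so the height is $1$.
\end{example}

\begin{example}\label{ex-tower}
The bound $k\le e$ is attained for every $k$. Take variables $x_0,\dots,x_k$ and $y_0,\dots,y_{k-1}$, and read $y_k$ as the constant $1$. The simultaneous updates are
\[
 x_i:=2^{k-i}(x_i-y_i),\qquad y_i:=2^{k-i}y_i .
\]
The guards are $y_i\ge0$, $x_0\ge0$, and $x_i+y_{i-1}\ge0$ for $1\le i\le k$. Here $e=k$. In terms of the initial values, the last two kinds of guards say at time $t$ that
\[
 x_0\ge ty_0,\qquad x_i+2^ty_{i-1}\ge ty_i .
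\]
Suppose that a state of norm at most $n$ survives $T$ steps, and put $\eta_i=y_i/n$. Then $\eta_0=O(1/T)$. The choice $t=\min\{T-1,\lfloor\log_2(1/\eta_{i-1})\rfloor\}$ gives $t\eta_i\le2$. By induction, $\eta_i=O(1/T_i)$. As $\eta_k=1/n$, we get $n=\Omega(T_k)$.

Conversely, for large $T$ put $\eta_0=1/T$, $\eta_i=1/(2\log_2(1/\eta_{i-1}))$, $n=1/\eta_k$, $x_i=n$ and $y_i=\eta_in$. For $t\le1/\eta_i$ we have $x_i\ge ty_i$. For $i\ge1$ and $t>1/\eta_i$ we have $2^t\eta_{i-1}\ge2^{t/2}\ge t\eta_i$. So this state survives $T$ steps. Hence $S(T)=\Theta(T_k)$ and $\term(n)=\exp_k(\Theta(n))$.
\end{example}

\subsection{The Exponent}

The polynomial bounds of~\cite{BCKNV17} have integer degrees. For linear loops, the degree depends on the logarithms of the eigenvalues. The following theorem is proved in Section~\ref{sec-proof-exponent}.

\begin{theorem}\label{thm-exponent}
From rationals $\alpha,\beta,\gamma,\delta>1$ one can construct a linear loop with
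\[
 \term(n)\in\Theta(n^\kappa),\qquad \kappa=\frac{\ln\beta\,\ln\delta}{\ln\alpha\,\ln\gamma}.
\]
\end{theorem}

\begin{remark}
For instance, the transcendental number $\log_23$ is a degree. Moreover, an algorithm for the question whether $\term(n)\in O(n)$, applied twice, would decide whether $\ln\alpha\ln\gamma=\ln\beta\ln\delta$. The four exponentials conjecture~\cite{Wal00} predicts that this equality holds only for trivial reasons. The conjecture is open, and we know of no unconditional algorithm for the equality.

On the other hand, let $r>0$ be rational and let $\term$ be unbounded. By Lemma~\ref{lem-transfer}, $\term(n)\in O(n^r)$ iff $\zeta(T)\in O(T^{-1/r})$. This is a sentence about the real exponential field with algebraic parameters, so it is decidable if Schanuel's conjecture holds~\cite{MW96}. Theorem~\ref{thm-main} needs no such hypothesis.
\end{remark}

\subsection{Continuous Time}

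Replace the assignment by the differential equation $\dot x=Ax+b$ over $\R$. Let $\term(n)$ be the supremum of all $T\ge0$ such that some solution with $\norm{x(0)}\le n$ satisfies the guards throughout $[0,T]$, or $0$ if there is no such $T$.

\begin{theorem}\label{thm-flow}
Theorem~\ref{thm-main} holds in continuous time, where $e$ is now the number of distinct positive real eigenvalues of $A$.
\end{theorem}
\begin{proof}
Take $M=\left(\begin{smallmatrix}A&b\\0&0\end{smallmatrix}\right)$. The rates are the numbers $\lambda=\exp(\mu)$ for the real eigenvalues $\mu$ of $M$. Let $V_\lambda$ be the generalized eigenspace of $\mu$, and let $N_\lambda=M-\mu$ on $V_\lambda$. The linear programs now have coefficients in $\Q(\mu)$. Everything after Lemma~\ref{lem-transfer} is a statement about profiles, so only that lemma needs a new argument.

Let $P$ be the product of the operators
\[
 \bigl(1+\exp(-\sigma\pi/\omega)\exp(\pi M/\omega)\bigr)^D
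\]
over all eigenvalues $\sigma+\mathrm{i}\omega$ of $M$ with $\omega>0$. It annihilates the generalized eigenspaces of all non-real eigenvalues, so it maps $\R^D$ into $V$. It is also a positive combination of finitely many operators $\exp(tM)$ with $0\le t\le K$, for a constant $K$. Hence, if the solution from $x$ satisfies the guards on $[0,T+K]$, then $P(x,1)$ has a strictly $T$-valid profile. This profile has norm $O(\norm{(x,1)})$, and its value of $z$ is a fixed positive constant. The rest of Section~\ref{sec-proof-transfer} is unchanged.
\end{proof}

\section{Technical Proofs}
\label{sec-proofs}

\subsection{Proof of Lemma~\ref{lem-transfer}}
\label{sec-proof-transfer}

Write the characteristic polynomial of $M$ as $s^a\chi_-(s)\chi_+(s)$ with monic real factors. Here all roots of $\chi_+$ are rates, and $\chi_-$ has no root in $[0,\infty)$. Then $\chi_-$ is positive on $[0,\infty)$.

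For $\theta\in[0,1]$, let $\pi_\theta$ be the polynomial of degree less than $\deg\chi_+$ that interpolates $s^\theta$ at the roots of $\chi_+$, with multiplicities. It depends continuously on $\theta$, and $\pi_\theta(M)=M^\theta$ on $V$. All $\pi_\theta$ are positive on a common neighbourhood of the roots of $\chi_+$. On the rest of $[0,\infty)$, the ratios $|\pi_\theta|/\chi_+^2$ are uniformly bounded. So for a large constant $B$, all polynomials $f_\theta=\pi_\theta+B\chi_+^2$ are positive on $[0,\infty)$. They have the same degree, and $f_\theta(M)=M^\theta$ on $V$.

By (F2), for each $\theta$ some $(1+s)^N\chi_-f_\theta$ has only positive coefficients. This property is open in $\theta$ and persists when $N$ grows. By compactness, one $N$ works for all $\theta\in[0,1]$. Put $P(s)=s^a(1+s)^N\chi_-(s)$ and $K=1+\deg(Pf_\theta)$. Note that $P(1)>0$, and that $P(M)$ maps $\R^D$ into $V$.

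Suppose that $x$ survives $T+K$ steps. Put $\bar x=(x,1)$ and $v=P(M)\bar x\in V$. For $t\in\{0,\dots,T\}$ and $\theta\in[0,1]$, the vector
\[
 M^{t+\theta}v=M^t(f_\theta P)(M)\,\bar x
\]
is a non-negative combination of $M^t\bar x,\dots,M^{t+K-1}\bar x$ in which some coefficient is positive. So the profile $q$ of $v$ is strictly $T$-valid. It satisfies $z(q)=P(1)$ and $\norm{q}=O(\norm{\bar x})$. This proves one implication and the second inequality.

For the converse, fix a linear right inverse of the map from $V$ onto the profiles. Given a strictly $T$-valid profile $q$, take its preimage and divide it by $z(q)>0$. The result is a state of norm $O(\norm{q}/z(q))$ that survives $T$ steps. This proves the other implication. If strictly $T$-valid profiles exist, then every $T$-valid profile is a limit of such profiles: add a small multiple of one of them. This gives the first inequality. \qed

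\subsection{Proof of Lemma~\ref{lem-good}}
\label{sec-proof-good}

\emph{Part (a).}\quad
Consider the last round. Let $q^{[1]},\dots,q^{[r]}\in W$ and $I=R_0\supset\dots\supset R_r=R$ be produced by the elimination procedure. The set $R$ contains no starred index. We prove the following claim for $l=r,r-1,\dots,0$.
\begin{quote}
There is $C_l>0$ such that for every $h\ge2$ some $p\in W$ with $\norm{p}\le1$ vanishes on $R$ and satisfies $p_i\ge h^{-C_l}$ on $H_i$ for all $i\in R_l\setminus R$. Here $H_i=[0,h]$ if $i\in Y\setminus Z$, and $H_i=[0,\infty)$ otherwise.
\end{quote}
The case $l=0$ is part (a). For $l=r$, take $p=0$. Let $p$ be given for some $l\ge1$. We first show that
\begin{equation}\label{eq-dip}
 p_i\ge-h^{O(1)}\ \text{ on } H_i\qquad\text{for all } i\in R_{l-1}\setminus R_l .
\end{equation}
If $i\in Y\setminus Z$, this follows from $\norm{p}\le1$ and $H_i=[0,h]$. If $i$ is starred, or if $i\in Z$ and $d_i\le0$, then $p_i$ is a constant of absolute value at most $1$.

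It remains to treat $i\in Z$ with $d_i\ge1$. The polynomials $q_i^{[1]},\dots,q_i^{[l]}$ are constant, so their coefficients of $t^{d_i}$ are zero. Hence $i^*$ has not been eliminated in the first $l$ steps, and $i^*\in R_l\setminus R$. By the claim for $l$, the coefficient of $t^{d_i}$ in $p_i$ is at least $h^{-C_l}$. There are no terms of higher degree, and all other coefficients are at least $-1$. Thus $p_i(t)\ge0$ for $t\ge Dh^{C_l}$, and $p_i(t)\ge-D(Dh^{C_l})^D$ for smaller $t\ge0$. This proves~\eqref{eq-dip}.

Now put
\[
 p'=\frac{q^{[l]}+h^{-B}p}{\norm{q^{[l]}}+1}
\]
for a large constant $B$. Then $p'\in W$ and $\norm{p'}\le1$. On $R_l$, the tuple $q^{[l]}$ vanishes, so $p'$ inherits the required properties from $p$, with a larger exponent. For $i\in R_{l-1}\setminus R_l$, the entry $q_i^{[l]}$ is a positive constant. By~\eqref{eq-dip}, adding $h^{-B}p_i$ decreases it by at most half on $H_i$. This proves the claim for $l-1$.

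\emph{Part (b).}\quad
Let $K$ be the largest of the constants that Lemma~\ref{lem-normal} gives for the residues of the individual rounds. Each round has a single space, which we label by $1$. We show by induction that, in every round, $p$ has distance $O(\varepsilon^c)$ from $W$ for some constant $c\in(0,1]$. In the first round, $W=\cQ$.

Put $\delta=\varepsilon^c$, and take $\tilde p\in W$ with $\norm{p-\tilde p}=O(\delta)$. Then $\norm{\tilde p}=O(1)$. Let $\tau=\delta^{-1/D}$, so that $1\le\tau\le1/\varepsilon$. For $j\in Z$ with $d_j\ge0$, we have
\[
 \tilde p_{j^*}\tau^{d_j}+O(\tau^{d_j-1})=\tilde p_j(\tau)\ \ge\ -\varepsilon-O(\delta\tau^{D-1})\ \ge\ -O(1/\tau).
\]
Hence $\tilde p_{j^*}\ge-O(1/\tau)$. For $j\in Y$, we have $\tilde p_j\ge-O(\delta)$ on $[0,K]$. So every entry $\tilde p_i$ with $i\in I$ is at least $-O(\delta^{1/D})$ on $[0,K]$. Lemma~\ref{lem-normal} gives
\begin{equation}\label{eq-small}
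 \norm{\tilde p_i}=O(\delta^{1/D})\qquad\text{for all } i\in R.
\end{equation}
If the round ends by decreasing $d_j$, then $j^*\in R$. The next space is the kernel of the linear functional $q\mapsto q_{j^*}$ on $W$. The distance of $\tilde p$ from this kernel is $O(|\tilde p_{j^*}|)$. So the induction continues with $c/D$ in place of $c$. In the last round, $R=Y\setminus G$, and~\eqref{eq-small} proves (b). \qed

\subsection{Proof of Theorem~\ref{thm-levels}}
\label{sec-proof-levels}

Fix $1<\rho\le\Gamma$ such that $\rho\le\mu/\lambda\le\Gamma$ for all rates $\mu>\lambda$. We use induction on $\ell$ and, for fixed $\ell$, on $i$. We write $\lambda,Y,Z,G$ for $\lambda_i,Y_{\ell,i},Z_{\ell,i},G_{\ell,i}$, and we assume that $T$ is large.

\emph{Part (a).}\quad
Let $u$ be a $T$-valid profile of norm at most $1$ that satisfies the estimates of level $\ell$ for all indices less than $i$. For $i=0$, take $u=0$. If $\ell\ge1$, let $u'$ be the profile given by (a) for level $\ell-1$. If $\ell=0$, let $u'=0$. We may assume that both sets of estimates hold with the same exponent $C$.

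Put $h=T$ if $\ell=0$, and $h=2CT_\ell/\ln\rho$ otherwise. Let $p\in\cQ_\lambda$ be given by Lemma~\ref{lem-good}(a) for this $h$, and put
\[
 q=\tfrac13\,(u+u'+\delta p),\qquad\delta=T_\ell^{-C-1}.
\]
Then $\norm{q}\le1$. We also have $|p_j(t)|\le D(1+t)^D$ for $t\ge0$. Fix $j\in J$ and $t\in[0,T]$. There are three cases.
\begin{itemize}
\item Let $j\in F_{\ell,i}$. Then $w_j^u(t)\ge T_\ell^{-C}\rho^t\lambda^t$. Since $(1+t)^D=O(\rho^t)$, we get $\delta\lambda^t|p_j(t)|\le\frac12w_j^u(t)$. So $w_j^q(t)\ge\frac16w_j^u(t)$, and the earlier estimates persist with a larger exponent.
\item Let $j\in Z$, or let $j\in Y$ and $t\le h$. Then $p_j(t)\ge0$, so $w_j^q(t)\ge0$. If $j\in G$, then $p_j(t)\ge h^{-O(1)}$, so $w_j^q(t)\ge T_\ell^{-O(1)}\lambda^t$.
\item Let $j\in Y\setminus Z$ and $t>h$. Then $\ell\ge1$ and $j\in F_{\ell-1,i}$. As $T_{\ell-1}^{-C}=\exp(-CT_\ell)\ge\rho^{-t/2}$, we have
\[
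 w_j^{u'}(t)\ \ge\ T_{\ell-1}^{-C}\rho^t\lambda^t\ \ge\ \rho^{t/2}\lambda^t\ \ge\ (1+|p_j(t)|)\,\lambda^t .
\]
Hence $w^q_j(t)\ge\frac13\lambda^t$.
\end{itemize}
So $q$ is $T$-valid and satisfies the estimates for all indices up to $i$.

\emph{Part (c).}\quad
Repeat the induction on $i$ for all $t\in[0,\infty)$, with $u'=0$ and $h=2$. Use positive constants in place of the factors $T_\ell^{-C}$, and a sufficiently small constant $\delta$. Since $Y=Z$, the third case does not arise. We obtain one profile $q$ that is $T$-valid for all $T$. It has $z(q)>0$ because $0\in G_{\ell,e}$.

\emph{Part (b).}\quad
Let $q$ be $T$-valid with $\norm{q}\le1$, and put $h=T_\ell$. Let $c\in(0,1]$ be a constant for which (b) holds at level $\ell$ for all indices less than $i$, and also at level $\ell-1$ if $\ell\ge1$.

Put $E_j=h$ for $j\in Y\setminus Z$, and $E_j=\exp(h)$ for $j\in Z$. The set $Z$ is empty if $\ell=0$, and otherwise $\exp(h)=T_{\ell-1}$. Guards in $Y$ lie outside $F_{\ell,i}$, and guards in $Z$ also lie outside $F_{\ell-1,i}$. So the induction hypothesis gives $\norm{q_j^\mu}\le\exp(-cE_j)$ for all $j\in Y$ and all rates $\mu>\lambda$. Dividing $w_j^q(t)\ge0$ by $\lambda^t$, we obtain
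\begin{equation}\label{eq-isolate}
 q_j^\lambda(t)\ \ge\ -O\bigl((1+t)^D\bigr)\bigl(\rho^{-t}+\exp(-cE_j)\,\Gamma^t\bigr)
 \qquad(j\in Y,\ t\in[0,T]).
\end{equation}
Put
\[
 a=\min\Bigl\{\frac12,\ \frac{c}{4\ln\Gamma}\Bigr\},\qquad
 c'=\frac14\min\{a\ln\rho,\ c\},\qquad
 t_0=ah,\qquad \varepsilon=\exp(-c'h).
\]
Let $K$ be the constant of Lemma~\ref{lem-good}. We bound the right-hand side of~\eqref{eq-isolate} on two intervals. For $t\ge t_0$, we have $(1+t)^D\rho^{-t}=O(\rho^{-t/2})=O(\varepsilon^2)$.
\begin{itemize}
\item Let $j\in Y$ and $t\in[t_0,t_0+K]$. Then $t\le T$ and
\[
 (1+t)^D\exp(-cE_j)\Gamma^t=O\bigl(h^D\exp(-3ch/4)\bigr)=O(\varepsilon^2).
\]
\item Let $j\in Z$ and $t\in[t_0,t_0+1/\varepsilon]$. Since $c'<1$, we have $t=o(E_j)$. So $t\le T$, and $(1+t)^D\exp(-cE_j)\Gamma^t\le\exp(-cE_j/2)=O(\varepsilon^2)$.
\end{itemize}
In both cases, $q_j^\lambda(t)\ge-\varepsilon$.

The shifted tuple $p(t)=q^\lambda(t_0+t)$ lies in $\cQ_\lambda$ and has norm $O(h^D)$. Apply Lemma~\ref{lem-good}(b) to $p/\max\{1,\norm{p}\}$. For $j\in Y\setminus G$, it gives $\norm{p_j}=O(h^D\varepsilon^{c''})$ with a constant $c''>0$. Shifting back costs another factor $O(h^D)$. Hence $\norm{q_j^\lambda}\le\exp(-c'c''h/2)$. Since $Y\setminus G=J\setminus F_{\ell,i+1}$, this completes the induction. \qed

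\subsection{Proof of Theorem~\ref{thm-exponent}}
\label{sec-proof-exponent}

We use an elementary estimate. Let $0<r_1<r_2<r_3$ and $\theta=\ln(r_2/r_1)/\ln(r_3/r_1)$. For $0<\eta\le1$ and $t\ge0$, the weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq-mean}
 r_1^t+\eta\,r_3^t\ \ge\ \eta^\theta r_2^t .
\end{equation}
At $t=\lfloor\ln(1/\eta)/\ln(r_3/r_1)\rfloor$, the two sides agree up to a constant factor.

Choose integers $r,s\ge1$ with $\beta^r>\alpha$ and $\delta^s>\gamma$. Put $k=rs$, $\sigma=\beta^r/\alpha$, $\tau=\sigma/\gamma$ and $\mu=\tau\delta^s$. The loop has variables $x_0,\dots,x_k,u,v,y$ and the simultaneous updates
\[
 x_0:=\mu x_0,\quad x_i:=\mu(x_i-x_{i-1})\ \ (1\le i\le k),\quad u:=\tau u,\quad v:=\sigma v,\quad y:=y/\alpha .
\]
Its guards are $x_i\ge0$ for all $i$, $u+x_0\ge v$, and $y+v\ge1$. For the triples $\tau<\sigma<\mu$ and $1/\alpha<1<\sigma$, the exponents in~\eqref{eq-mean} are
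\[
 \theta=\frac{\ln\gamma}{s\ln\delta},\qquad\theta'=\frac{\ln\alpha}{r\ln\beta}.
\]
Thus $k\theta\theta'=1/\kappa$.

Let $T$ be large, and let $\xi_i(t)$ be the value of $x_i$ at time $t$, divided by $\mu^t$. Then $\xi_0$ is constant and $\xi_i(t)=\xi_i(t+1)+\xi_{i-1}(t)$. Working backwards from $t=T-1$, we see that the guards $x_i\ge0$ force the initial values to satisfy $x_i\ge\binom{T+i-2}{i}x_0$. If equality holds for all $i$ and $x_0\ge0$, then these guards hold for $T$ steps. Put $\eta=1/\binom{T+k-2}{k}=\Theta(T^{-k})$.

Suppose that a state of norm at most $n$ survives $T$ steps. Then $x_0\le\eta n$. The guard $u+x_0\ge v$, at the time where~\eqref{eq-mean} is tight, gives $v\le O(\eta^\theta n)$. In the same way, $y+v\ge1$ gives $1\le O(\eta^{\theta\theta'}n)$. Both times are $O(\ln T)$, and hence less than $T$.

Conversely, put $n=\eta^{-\theta\theta'}$, $x_i=\binom{T+i-2}{i}\eta n$, $u=y=n$ and $v=\eta^\theta n$. This state has norm $n$, and by~\eqref{eq-mean} it survives $T$ steps. Therefore $S(T)=\Theta(T^{1/\kappa})$ and $\term(n)\in\Theta(n^\kappa)$. \qed

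\section{Related Work}

\noindent{\em Termination of linear loops.}
The decision procedures of Tiwari~\cite{Tiw04} and Braverman~\cite{Bra06} already rest on the positive eigenvalues, and search for a non-terminating state one eigenspace at a time. Lemma~\ref{lem-transfer} is a quantitative form of their reduction to positive eigenvalues. Karimov, Ouaknine and Worrell~\cite{KOW26} recently proved that termination over the reals is decidable even when the update is given by linear inequalities. The survey~\cite{BGOW25} covers the area. These decidability results do not determine the growth of $\term$.

\smallskip\noindent{\em Runtime bounds.}
The closest work is~\cite{FGGL26}. Theorem~\ref{thm-constant} removes its assumption on the eigenvalues and gives a polynomial-time algorithm, and Theorem~\ref{thm-main} treats all non-constant running times. Multiphase-linear ranking functions~\cite{BG17,BDG19} also apply to nondeterministic loops, but they cannot certify superlinear bounds. The bounds of~\cite{HFG20} concern integer variables, and tools such as KoAT~\cite{LMG26} use bounds of this kind within larger programs. Our upper bounds also hold over the integers. Our lower bounds use small non-integer inputs and need not hold there.

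\smallskip\noindent{\em Escape problems.}
Ouaknine, Sousa-Pinto and Worrell~\cite{OSW17} decide whether all solutions of a linear differential equation leave a polyhedron. D'Costa, Lefaucheux, Ouaknine and Worrell~\cite{DLOW20} bound the escape time from a compact polytope in terms of the description of the system. We allow unbounded polyhedra and study the dependence on the initial point.

\smallskip\noindent{\em Results on VASS.}
The analysis of~\cite{BCKNV17} was extended to all VASS of polynomial complexity~\cite{Ler18,Zul20}, and to the levels of the Grzegorczyk hierarchy~\cite{KLV20}. We share with this line of work the alternative between a positive normal and a non-negative increment, the recursion on neutral parts, and lower bounds by compensation. The starred indices and the levels are needed because our guards combine components that grow at different rates.

\smallskip\noindent{\em Positivity and facial reduction.}
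Lowering the degree bounds in $\Good$ is a form of facial reduction~\cite{BW81}. Theorem~\ref{thm-constant} is close in spirit to the local-global criterion of Einsiedler, Mouat and Tuncel~\cite{EMT03} for positive elements in modules of polynomials. We do not use that criterion.

\section{Conclusion}

We determined the possible growth rates of the running time of linear loops over the reals and the rationals, and of the escape time of affine flows from polyhedra. The running time is constant, logarithmic, a tower of fixed height over a power of $n$, or infinite. Polynomially many linear programs identify the category and the height.

Two questions remain. First, we proved that the constant $\kappa$ exists but gave no algorithm for it. Theorem~\ref{thm-exponent} is an obstacle to exact comparison in discrete time, though not to approximation. Second, our proofs use that the guard values of a deterministic loop lie in a finite-dimensional space. We do not know whether the same classification holds for nondeterministic linear constraint loops.

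\end{document}
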